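\documentclass[journal]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite,enumitem}
\setlist[enumerate]{label=(\arabic*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\tPhi}{\tilde{\Phi}}
\newcommand{\eopt}{\epsilon_{\mathrm{opt}}}

\begin{document}

\title{The Exact Timescale Separation for\\ Autonomous Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gradient flow in feedback with an exponentially stable nonlinear plant drives the plant to the critical points of a steady-state cost, provided that its gain is small. Hauswirth, Bolognani, Hug, and D\"orfler gave a sufficient bound on this gain in terms of a Lyapunov function of the plant. Under the same hypotheses, we determine the largest gain that can be guaranteed from the overshoot $K$, the decay rate $\tau$, and the Lipschitz constant $\ell_x$ of the plant, together with one sensitivity constant $\bar\ell$ for the input and one, $L$, for the cost. This threshold solves an explicit scalar equation and lies within a factor $e$ of $\tau K^{-\ell_x/(2\tau)}/(\bar\ell L)$. The exponent is half of the one given by the converse Lyapunov construction. At and below the threshold, all trajectories converge. Above it, there is a planar plant with a strongly convex quadratic cost for which the loop oscillates. The same threshold is exact for momentum methods. We also give a condition for individual plants that contains the earlier theorem and, for every linear plant, is necessary up to an absolute constant.
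\end{abstract}

\section{Introduction}

Feedback controllers are often asked to find the best operating point of a plant, in addition to holding it. In \emph{autonomous optimization}, also called feedback optimization, this is done by running an optimization algorithm on measurements of the plant. The algorithm treats each measurement as a steady state. The plant, however, lags behind its steady state whenever the input moves, and this lag can destabilize the loop. The designer therefore needs to know how fast the algorithm may run.

For nonlinear plants and nonconvex costs, the basic answer is due to Hauswirth, Bolognani, Hug, and D\"orfler~\cite[Thm.~III.2]{HBHD}. A gradient controller converges if its gain is below $\gamma/(\zeta L)$, where $L$ is a Lipschitz constant of the cost gradient and $\gamma,\zeta$ belong to a Lyapunov function of the plant. Suppose that the plant has overshoot $K$, decay rate $\tau$, and Lipschitz constant $\ell_x$. For large $K$, the Lyapunov function constructed in~\cite{HBHD} then certifies a gain of order $K^{-\ell_x/\tau}/\ln K$. For linear plants a gain of order $1/K$ is enough, so it is natural to ask how much of this loss is real.

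We answer this question exactly. The true order is $K^{-\ell_x/(2\tau)}$, and we find the optimal constant. The proof uses no Lyapunov function of the plant. On each time window we freeze the input at an \emph{interior} instant and compare the plant with the frozen system both forward and backward in time. Errors then grow over only about half of the window. A plant with a single narrow bottleneck shows that nothing is lost in this estimate.

\subsection{Related Work}

The theorem of~\cite{HBHD} extends a bound of Menta et al.~\cite{Menta} for linear time-invariant (LTI) plants; see~\cite{Survey} for a survey. Other stability conditions use more structure. They rest on integral quadratic constraints for LTI plants~\cite{Colombino}, on contractivity of the reduced dynamics~\cite{SimpsonPorco}, or on contractivity of both the plant and the reduced dynamics~\cite{Cothren}. Carnevale et al.~\cite{Carnevale} obtain explicit bounds in discrete time when every step of the plant shrinks the distance to its steady states. Bianchi and D\"orfler remove the restriction on the gain under a dominance condition~\cite{BD1} or for monotone systems~\cite{BD2}. All of these conditions are sufficient ones. We know of no earlier result that identifies the threshold, or its order, under the hypotheses of~\cite{HBHD}.

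Several of our tools are classical. Comparison with a frozen system is the method of freezing, whose sharpness has been studied for linear equations~\cite{Izobov,Vinograd}; its nonlinear Lyapunov version is in~\cite[Sec.~9.6]{Khalil}. Trajectory-based proofs of timescale separation appear in~\cite{TMN}. Using the reduced cost as a storage function follows~\cite{Menta,HBHD}. Our condition for individual plants is a small-gain condition in the sense of Zames~\cite{Zames}, an interpretation already suggested in~\cite{HBHD}. One of our LTI examples adapts the rank-one perturbation from the theory of the complex stability radius~\cite{HP}.

\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, gives an explicit number $\eps^\star$ such that gradient controllers of gain $\eps$ converge for all plants and costs with given constants if and only if $\eps\le\eps^\star$. The theorem holds in every dimension, includes the endpoint, and keeps all conclusions of~\cite[Thm.~III.2]{HBHD}. The same number is the exact threshold for momentum methods.

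The number $\eps^\star$ merges the two input-related Lipschitz constants of~\cite{HBHD} into one. When they are kept separate, we prove a refined bound and show that it is asymptotically exact as $K\to\infty$, whatever their values. We do not determine the optimum of this refined problem at finite $K$.

Finally, since $\eps^\star$ is a worst-case value, we also give a condition for an individual plant. It is never more restrictive than that of~\cite{HBHD}, for any choice of Lyapunov function, and it can be better by an arbitrarily large factor. For every LTI plant it is within a factor $9\pi/2$ of being necessary.

\subsection{Organization}

Section~\ref{sec:prelim} introduces the plant and the estimate of its lag. Section~\ref{sec:grad} states and proves the main theorem. Sections~\ref{sec:mom} and~\ref{sec:gen} treat momentum methods and separate Lipschitz constants, and Section~\ref{sec:concl} lists what remains open. The appendix contains the proof of the lag estimate and the results for LTI plants.

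\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm and the induced matrix norm, and $\|\cdot\|_{2,t}$ for the $L^2$-norm of a signal on $[0,t]$. The symbol $\nabla$ denotes the gradient of a scalar function and the Jacobian of a map. In examples we identify $\R^2$ with $\bbC$. A \emph{metric} is a locally Lipschitz map from $\R^p$ to the symmetric positive definite $p\times p$ matrices. We write $a\sim b$ if $a/b\to1$.

\subsubsection*{Dynamical Systems}
Let $y:[0,\infty)\to\R^m$ be a bounded solution of an autonomous, locally Lipschitz differential equation. A \emph{limit trajectory} of $y$ is a locally uniform limit on $\R$ of translates $y(t_j+\cdot)$ with $t_j\to\infty$. Limit trajectories are bounded solutions on $\R$. Their values form the $\omega$-limit set of $y$, and $y(t)$ converges to this set.

\subsection{Nonlinear Plant Dynamics}

The plant is
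\begin{equation}\label{eq:plant}
\dot x=f(x,u),\qquad x\in\R^n,\ u\in\R^p,
\end{equation}
and we adopt the hypothesis of~\cite{HBHD}.

\begin{assumption}\label{ass:plant}
The map $f$ is $C^1$, with Lipschitz constants $\ell_x$ in $x$ and $\ell_u$ in $u$. There is a differentiable, $\ell$-Lipschitz map $h$ with $f(h(u),u)=0$ for all $u$. For every constant input $u$, all solutions of~\eqref{eq:plant} satisfy
\begin{equation}\label{eq:decay}
\|x(t)-h(u)\|\le Ke^{-\tau t}\|x(0)-h(u)\|,\qquad t\ge0,
\end{equation}
where $K,\tau>0$ do not depend on $u$.
\end{assumption}

Necessarily $K\ge1$ and $\ell_x\ge\tau$. Since $K$, $\ell_x$, and $\ell_u$ may be enlarged, we take $K>1$, $\ell_x>\tau$, and $\ell_u>0$ throughout. Put $r:=\ell_x/\tau$, and let $\Lambda=\Lambda(K,r)$ be the unique solution in $(r,\infty)$ of
\begin{equation}\label{eq:Lambda}
\Big(\frac{\Lambda+1}{r+1}\Big)^{r+1}=K^r\Big(\frac{\Lambda-1}{r-1}\Big)^{r-1}.
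\end{equation}
Lemma~\ref{lem:Lambda} shows that $\Lambda$ is well defined and that
\begin{equation}\label{eq:size}
rK^{r/2}\le\Lambda\le e\,rK^{r/2}.
\end{equation}
With $\alpha:=\frac{\Lambda-1}{r-1}$ and $\beta:=\frac{\Lambda+1}{r+1}$, we also define
\begin{equation}\label{eq:Gamma}
\Gamma:=\frac{\ell_u}{\ell_x^2}\,\Lambda+\Big(\ell-\frac{\ell_u}{\ell_x}\Big)\frac{\beta\ln\alpha+\alpha\ln\beta}{\ell_x(\alpha-\beta)} .
\end{equation}

\subsection{The Lag Behind the Steady State}

For a $C^1$ input $u(t)$, define the \emph{lag} and the \emph{input speed} by
\[
z:=x-h(u),\qquad v:=\|\dot u\|.
\]
The following estimate is the source of the optimal constant. It is proved in Appendix~\ref{app:lag}.

\begin{proposition}\label{prop:lag}
Under Assumption~\ref{ass:plant}, there are $C,c>0$ and an almost everywhere positive function $\kappa$ on $[0,\infty)$ with $\int_0^\infty\kappa=\Gamma$ such that all solutions of~\eqref{eq:plant} satisfy, for $t\ge0$,
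\begin{align}
\|z(t)\|&\le Ce^{-ct}\|z(0)\|+\int_0^t\kappa(s)v(t-s)\,ds,\label{eq:conv}\\
\|z(t)\|&\le C\|z(0)\|+C\sup_{0\le s\le t}\|u(s)-u(0)\|.\label{eq:bibs}
\end{align}
Moreover, if a solution on all of $\R$ has $v\equiv v_*>0$ and $\|z\|\equiv\Gamma v_*$, then its input is unbounded.
\end{proposition}

The \emph{lag gain} $\Gamma_f$ of an individual plant is the infimum of all $\Gamma'\ge0$ for which there is a $C'$ such that
\begin{equation}\label{eq:L2}
\|z\|_{2,t}\le\Gamma'\|v\|_{2,t}+C'\|z(0)\|
\end{equation}
for all $C^1$ inputs, all solutions, and all $t\ge0$. The analysis in~\cite{HBHD} uses instead a Lyapunov function $W(x,u)$ that satisfies, with positive constants $c_1,\gamma,\zeta$,
\begin{equation}\label{eq:W}
\begin{gathered}
0\le W\le c_1\|z\|^2,\qquad \langle\nabla_xW,f\rangle\le-\gamma\|z\|^2,\\
\|\nabla_uW\|\le\zeta\|z\|.
\end{gathered}
\end{equation}

\begin{corollary}\label{cor:gain}
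We have $\Gamma_f\le\Gamma$, and $\Gamma_f\le\zeta/\gamma$ for every $C^1$ function $W$ satisfying~\eqref{eq:W}.
\end{corollary}

\begin{proof}
The first claim follows from~\eqref{eq:conv} and Young's convolution inequality. For the second, integrate $\dot W\le-\gamma\|z\|^2+\zeta\|z\|v$ to get
\[
\gamma\|z\|_{2,t}^2\le\zeta\|z\|_{2,t}\|v\|_{2,t}+c_1\|z(0)\|^2 .
\]
This implies~\eqref{eq:L2} with $\Gamma'=\zeta/\gamma$ and $C'=\sqrt{c_1/\gamma}$.
\end{proof}

\section{Gradient-Based Feedback Controllers}\label{sec:grad}

\subsection{The Closed Loop}

The goal is to minimize a cost $\Phi(x,u)$ subject to $x=h(u)$, that is, to minimize $\tPhi(u):=\Phi(h(u),u)$. Let
\[
g(x,u):=\nabla h(u)^T\nabla_x\Phi(x,u)+\nabla_u\Phi(x,u),
\]
so that $g(h(u),u)=\nabla\tPhi(u)$. Given a metric $Q$, the interconnection studied in~\cite{HBHD} is
\begin{equation}\label{eq:loop}
\dot x=f(x,u),\qquad \dot u=-Q(u)g(x,u).
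\end{equation}
Its equilibria are the \emph{critical points}, namely the points $(h(u),u)$ with $\nabla\tPhi(u)=0$. We collect the hypotheses that~\cite{HBHD} places on the cost.

\begin{assumption}\label{ass:cost}
The cost $\Phi$ is $C^1$. The map $g$ is locally Lipschitz, and it is $L$-Lipschitz in $x$ with $L>0$. The sublevel sets of $\tPhi$ are compact.
\end{assumption}

\subsection{Stability Analysis}

Set $\bar\ell:=\max\{\ell,\ell_u/\ell_x\}$ and
\begin{equation}\label{eq:epsstar}
\eps^\star:=\frac{\ell_x}{\bar\ell\,L\,\Lambda(K,\ell_x/\tau)} .
\end{equation}

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item Let Assumptions~\ref{ass:plant} and~\ref{ass:cost} hold, and suppose that
\begin{equation}\label{eq:main}
\eps:=\sup_{u\in\R^p}\|Q(u)\|\le\eps^\star .
\end{equation}
Then every trajectory of~\eqref{eq:loop} exists for all $t\ge0$, is bounded, and converges to the set of critical points. Every strict local minimizer is a stable equilibrium, and every asymptotically stable equilibrium is a strict local minimizer. The same is true if~\eqref{eq:main} is replaced by $\eps L\Gamma_f<1$.

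\item Let $K>1$, $\ell_x>\tau>0$, $\bar\ell,L>0$, $n,p\ge1$, and $\eps>\eps^\star$. There are a smooth plant and a smooth cost that satisfy Assumptions~\ref{ass:plant} and~\ref{ass:cost} with these constants, and for which~\eqref{eq:loop} with $Q=\eps I$ has a trajectory that does not converge to the set of critical points. If $n,p\ge2$, the cost can be taken strongly convex and quadratic, and the trajectory periodic.
\end{enumerate}
\end{theorem}

By~\eqref{eq:size}, the threshold obeys
\[
\frac1e\cdot\frac{\tau}{\bar\ell L}\,K^{-\ell_x/(2\tau)}\le\eps^\star\le\frac{\tau}{\bar\ell L}\,K^{-\ell_x/(2\tau)} .
\]
The left-hand side is a design rule that does not require solving~\eqref{eq:Lambda}. By Corollary~\ref{cor:gain}, the condition $\eps<\gamma/(\zeta L)$ implies $\eps L\Gamma_f<1$. Hence part~(1) contains~\cite[Thm.~III.2]{HBHD}.

\subsection*{Proof of Theorem~\ref{thm:main}}

We first prove convergence, then the statements on equilibria, and finally part~(2).

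\subsubsection*{Asymptotic Convergence}
The next lemma uses only an energy inequality, so it also applies in Section~\ref{sec:mom}. Most of its proof concerns the endpoint $\eps L\Gamma=1$, where there is no small-gain margin.

\begin{lemma}\label{lem:key}
Connect a plant satisfying Assumption~\ref{ass:plant} to an autonomous, locally Lipschitz controller whose state $\xi$ contains $u$. Let $V(\xi)$ be a $C^1$ function with compact sublevel sets such that, along all trajectories,
\begin{equation}\label{eq:energy}
\dot V\le-v^2/\eps+L\|z\|v .
\end{equation}
If $\eps L\Gamma\le1$ or $\eps L\Gamma_f<1$, then there is a $C_1$ such that all trajectories satisfy
\begin{equation}\label{eq:Vbound}
V(\xi(t))\le V(\xi(0))+C_1\|z(0)\|^2 .
\end{equation}
All trajectories exist for all $t\ge0$ and are bounded, and their limit trajectories have $v\equiv0$ and $z\equiv0$.
\end{lemma}

\begin{proof}
Once~\eqref{eq:Vbound} holds on the maximal interval of existence, $\xi$ is bounded there. By~\eqref{eq:bibs} so is $x=z+h(u)$, and the interval is therefore $[0,\infty)$. Note also that $V$ is bounded below.

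Suppose first that $\eps L\Gamma_f<1$. Choose $\Gamma'$ in~\eqref{eq:L2} with $2m:=1/\eps-L\Gamma'>0$. Integrating~\eqref{eq:energy} gives
\begin{align*}
V(\xi(t))-V(\xi(0))&\le-2m\|v\|_{2,t}^2+LC'\|z(0)\|\|v\|_{2,t}\\
&\le-m\|v\|_{2,t}^2+C_1\|z(0)\|^2
\end{align*}
with $C_1=(LC')^2/(4m)$. This proves~\eqref{eq:Vbound} and $v\in L^2$. Then $z\in L^2$ by~\eqref{eq:L2}, so both vanish on limit trajectories.

Now suppose that $\eps L\Gamma\le1$. Let $\sigma(t)\ge0$ be the right side of~\eqref{eq:conv} minus its left side. Fix $t_1$ in the interval of existence, and let $\bar v$ equal $v$ on $[0,t_1]$ and $0$ elsewhere on $\R$. Define
\begin{align*}
P&:=\int_0^\infty e^{-ct}\bar v(t)\,dt,\\
J&:=\frac12\int_0^\infty\kappa(s)\int_\R\big(\bar v(t)-\bar v(t-s)\big)^2dt\,ds .
\end{align*}
Expanding the square gives $J=\Gamma\int\bar v^2-\int\bar v\,(\kappa*\bar v)$. Since $1/\eps\ge L\Gamma$, integration of~\eqref{eq:energy} yields
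\[
V(\xi(t_1))-V(\xi(0))\le L\Big(C\|z(0)\|P-J-\int_0^{t_1}v\sigma\Big).
\]
For every $s\ge0$,
\[
(1-e^{-cs})P=\int_0^\infty e^{-ct}\big(\bar v(t)-\bar v(t-s)\big)dt .
\]
Square this identity, apply Cauchy--Schwarz, and integrate against $\kappa$. We obtain $c_0P^2\le J$, where $c_0:=c\int_0^\infty\kappa(s)(1-e^{-cs})^2ds>0$. Hence $C\|z(0)\|P\le J/2+C^2\|z(0)\|^2/(2c_0)$, and
\[
V(\xi(t_1))+\frac L2J+L\int_0^{t_1}v\sigma\le V(\xi(0))+\frac{LC^2}{2c_0}\|z(0)\|^2 .
\]
This proves~\eqref{eq:Vbound}. Letting $t_1\to\infty$, we also get
\begin{gather}
\int_0^\infty\kappa(s)\int_s^\infty\big(v(t)-v(t-s)\big)^2dt\,ds<\infty,\label{eq:finite1}\\
\int_0^\infty v\sigma<\infty.\label{eq:finite2}
\end{gather}

Take a limit trajectory along $t_j\to\infty$, with speed $v_*$ and lag $z_*$. The tails of~\eqref{eq:finite1} tend to zero, $\kappa>0$ almost everywhere, and $v_*$ is continuous. Thus $v_*$ is constant. As $v$ is bounded, dominated convergence gives
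\[
0\le\sigma(t_j+t)\to\Gamma v_*-\|z_*(t)\|\qquad\text{for all }t\in\R .
\]
If $v_*>0$, then~\eqref{eq:finite2} forces $\|z_*\|\equiv\Gamma v_*$. By the last statement of Proposition~\ref{prop:lag}, the limit trajectory is then unbounded, which is impossible. Hence $v_*=0$, and the last display gives $z_*\equiv0$.
\end{proof}

Along~\eqref{eq:loop} we have $g(x,u)=-Q(u)^{-1}\dot u$, and so
\begin{align*}
\tfrac{d}{dt}\tPhi(u)&=-\dot u^TQ(u)^{-1}\dot u+\langle g(h(u),u)-g(x,u),\dot u\rangle\\
&\le-v^2/\eps+L\|z\|v .
\end{align*}
Thus~\eqref{eq:energy} holds with $\xi=u$ and $V=\tPhi$. Assumption~\ref{ass:plant} remains true if $(\ell,\ell_u)$ is replaced by $(\bar\ell,\bar\ell\ell_x)$. Then $\Gamma=\bar\ell\Lambda/\ell_x$, and~\eqref{eq:main} reads $\eps L\Gamma\le1$. Lemma~\ref{lem:key} therefore applies under either hypothesis of part~(1). On limit trajectories $\dot u=0$ and $x=h(u)$, so $\nabla\tPhi(u)=0$. This proves convergence.

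\subsubsection*{Stability and Optimality}
Let $u^\star$ be a strict local minimizer of $\tPhi$. For small $\rho>0$, the minimum of $\tPhi$ on the sphere $\|u-u^\star\|=\rho$ exceeds $\tPhi(u^\star)$. By~\eqref{eq:Vbound}, trajectories that start close enough to $(h(u^\star),u^\star)$ never reach this sphere. By~\eqref{eq:bibs} they satisfy $\|z(t)\|\le C\|z(0)\|+2C\rho$. Since $\rho$ is arbitrarily small, the equilibrium is stable.

Next, let $(h(u^\star),u^\star)$ be asymptotically stable. For $u_0$ near $u^\star$, the trajectory from $(h(u_0),u_0)$ converges to it and has $z(0)=0$. By~\eqref{eq:Vbound}, $\tPhi(u^\star)\le\tPhi(u_0)$. If equality held for some nearby $u_0\ne u^\star$, then $u_0$ would also be a local minimizer. The point $(h(u_0),u_0)$ would be an equilibrium, contradicting attractivity. This completes part~(1).

\subsubsection*{Sharpness}
The extremal plant relaxes quickly except near one sphere, where it almost stalls.

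\begin{lemma}\label{lem:bottle}
Let $K>1$, $\ell_x>\tau>0$, $n\ge1$, and $\delta'>\ell_x/\Lambda$. There are $\delta\in[\ell_x/\Lambda,\delta')$ and a smooth, $\ell_x$-Lipschitz vector field $F(z)=-\ell_x\varphi(\|z\|)z/\|z\|$ on $\R^n$ such that
\begin{enumerate}
\item $F(z)=-\ell_xz$ for $\|z\|\le\Lambda/2$;
\item $F(z)=-\delta z$ for $\|z\|=\Lambda$;
\item solutions of $\dot z=F(z)$ satisfy $\|z(t)\|\le Ke^{-\tau t}\|z(0)\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_0(s):=\min\{s,1+|s-\Lambda|\}$. For $\eta>0$, let $\varphi$ be the convolution of $\min\{s,1+2\eta+|s-\Lambda|\}$ with an even mollifier supported in $[-\eta/2,\eta/2]$. Then $|\varphi'|\le1$ and $\varphi(s)\le s$. If $s\le1+\eta+|s-\Lambda|$, only the linear branch is averaged, so $\varphi(s)=s$. Otherwise $\varphi(s)\ge1+\eta/2+|s-\Lambda|$. Thus $\varphi\ge\varphi_0$, claim~(1) holds, and $F$ is smooth. Also $1\le\varphi(\Lambda)\le1+3\eta$, which gives claim~(2) for small $\eta$. The Jacobian of $F$ at $\|z\|=s$ is symmetric, with eigenvalues among $-\ell_x\varphi'(s)$ and $-\ell_x\varphi(s)/s$. Hence $F$ is $\ell_x$-Lipschitz.

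For a nonzero solution, $\rho=\|z\|$ solves $\dot\rho=-\ell_x\varphi(\rho)$. Therefore
\[
\ln\frac{\rho(t)}{\rho(0)}+\tau t=\int_{\rho(t)}^{\rho(0)}\Big(\frac1{r\varphi(s)}-\frac1s\Big)ds .
\]
Replacing $\varphi$ by $\varphi_0$ can only increase the integrand. The new integrand is positive exactly where $1+|s-\Lambda|<s/r$. This is the interval $(r\beta,r\alpha)$, which contains $\Lambda$, and $\varphi_0$ takes the values $\beta$ and $\alpha$ at its endpoints. The integral is thus at most
\[
\int_{r\beta}^{r\alpha}\Big(\frac{1/r}{1+|s-\Lambda|}-\frac1s\Big)ds=\frac{\ln(\alpha\beta)}r+\ln\frac\beta\alpha .
\]
By Lemma~\ref{lem:Lambda}, this equals $\ln K$.
\end{proof}

Let $\eps>\eps^\star$ and write $\ell=\bar\ell$. Apply Lemma~\ref{lem:bottle} with $\delta'=\eps\ell L$. The plant $f(x,u)=F(x-\ell u)$ satisfies Assumption~\ref{ass:plant} with $h(u)=\ell u$ and $\ell_u=\ell\ell_x$. Its lag obeys
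\begin{equation}\label{eq:shift}
\dot z=F(z)-\ell\dot u .
\end{equation}
We write costs as functions of $(z,u)$. By the chain rule, $g$ is then the gradient in $u$ at fixed $z$. In particular, for any linear $h$, any $\mu>0$, and any matrix $M$ with $\|M\|\le L$, the cost
\begin{equation}\label{eq:quad}
\Phi=\frac\mu2\|u\|^2+\langle u,Mz\rangle+\frac{L^2}\mu\|z\|^2
\end{equation}
has $g=\mu u+Mz$. It is a strongly convex quadratic function of $(x,u)$, it satisfies Assumption~\ref{ass:cost}, and its only critical point is the origin.

Let $n=p=2$. For every $\omega>0$, equation~\eqref{eq:shift} has the solution
\begin{equation}\label{eq:wave}
z=\Lambda e^{i\omega t},\qquad u=-\frac{\delta+i\omega}{i\omega\ell}\,z .
\end{equation}
Choose $M=LI$, $\mu=\ell L-\delta/\eps>0$, and $\omega^2=\eps\mu\delta$. Then
\[
\dot u+\eps\mu u=-\frac{\delta+i\omega}{\ell}\Big(1-\frac{i\omega}{\delta}\Big)z=-\frac{\delta+\eps\mu}{\ell}\,z=-\eps Lz .
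\]
So~\eqref{eq:wave} is a nonconstant periodic solution of~\eqref{eq:loop}.

For $n=p=1$, take $\Phi=\mu\sqrt{1+u^2}+Luz$ with $0<\eps\ell\mu<(\eps\ell L-\delta)\Lambda$. At $z=\Lambda$ we have $\dot z\ge(\eps\ell L-\delta)\Lambda-\eps\ell\mu>0$. The set $\{z\ge\Lambda\}$ is therefore forward invariant, and trajectories in it stay away from the only critical point, the origin.

In other dimensions, add states with $\dot x_j=-\ell_xx_j$ and inputs that do not enter $f$, and add the squares of the new variables to $\Phi$. No constant changes. This completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\subsection{Example: Comparison with the Lyapunov Bound}

The converse Lyapunov function in the appendix of~\cite{HBHD} has $\gamma=1/2$ and
\[
\zeta=\frac{2K\ell(E-1)}{\ell_x-\tau}+\frac{2K(\ell_x\ell+\ell_u)}{(\ell_x-\tau)^2}\,(E\ln E-E+1),
\]
where $E=(2K^2)^{(r-1)/2}$. As $K\to\infty$, the ratio of $\eps^\star$ to $\gamma/(\zeta L)$ thus grows like $K^{r/2}\ln K$. The gap is already large for moderate data. For $K=2$, $\tau=\ell=L=1$, and $\ell_x=\ell_u=10$, we find $\Lambda\approx858$ and
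\[
\eps^\star\approx1.2\times10^{-2},\qquad \gamma/(\zeta L)\approx5.0\times10^{-6}.
\]

\section{Momentum-Based Controllers}\label{sec:mom}

Given two metrics $Q$ and $D$, the heavy-ball controller of~\cite{HBHD} leads to the closed loop
\begin{equation}\label{eq:mom}
\begin{aligned}
\dot x&=f(x,u),\qquad \dot u=Q(u)w,\\
\dot w&=-D(u)w-Q(u)g(x,u).
\end{aligned}
\end{equation}
The following result sharpens~\cite[Thm.~IV.2]{HBHD}.

\begin{theorem}\label{thm:mom}
Let Assumptions~\ref{ass:plant} and~\ref{ass:cost} hold, and put $\eps:=\sup_u\|Q(u)D(u)^{-1}Q(u)\|$. If $\eps\le\eps^\star$ or $\eps L\Gamma_f<1$, then all trajectories of~\eqref{eq:mom} are bounded, $w\to0$, and $(x,u)$ converges to the set of critical points.

Conversely, fix constants as in Theorem~\ref{thm:main}(2), and let $Q=q_0I$ and $D=d_0I$ with $q_0^2/d_0>\eps^\star$. Then~\eqref{eq:mom} has a nonconstant periodic solution for some planar plant and some strongly convex quadratic cost with these constants.
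\end{theorem}

\begin{proof}
For $V=\tPhi(u)+\frac12\|w\|^2$ we have
\[
\dot V=-w^TDw+\langle g(h(u),u)-g(x,u),\dot u\rangle .
\]
Since $v^2\le\|QD^{-1/2}\|^2\,w^TDw\le\eps\,w^TDw$, inequality~\eqref{eq:energy} holds, and Lemma~\ref{lem:key} applies as before. On limit trajectories $z\equiv0$ and $\dot u\equiv0$. Hence $w\equiv0$, and then $\nabla\tPhi(u)=0$.

For the converse, let $\eps=q_0^2/d_0$ and take the plant~\eqref{eq:shift} with $\delta<\eps\ell L$. For the cost~\eqref{eq:quad}, the controller is
\[
\ddot u+q_0^2\mu u=-d_0\dot u-q_0^2Mz .
\]
Choose $\omega^2=(\eps\ell L)^2-\delta^2$, $\mu=\omega^2/q_0^2$, and $M=(\delta+i\omega)/(\eps\ell)$. Then $\|M\|=L$, and both sides vanish along~\eqref{eq:wave}.
\end{proof}

\section{General Lipschitz Constants}\label{sec:gen}

So far, $\ell$ and $\ell_u$ have entered the threshold only through $\bar\ell$. We now keep them separate. Let $\eopt$ be the supremum of all $\eps$ such that all trajectories of~\eqref{eq:loop} converge to the set of critical points whenever $\sup_u\|Q(u)\|\le\eps$ and Assumptions~\ref{ass:plant} and~\ref{ass:cost} hold with the given $K,\tau,\ell_x,\ell_u,\ell,L$, in any dimension. Put
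\[
c_r:=(r+1)^{(r+1)/2}(r-1)^{-(r-1)/2}.
\]

\begin{theorem}\label{thm:gen}
In Theorem~\ref{thm:main}(1), condition~\eqref{eq:main} may be replaced by $\eps L\Gamma\le1$. Thus $\eopt\ge1/(L\Gamma)$, with equality if $\ell_u=\ell\ell_x$. For all fixed $\ell\ge0$, $\ell_u,L>0$, and $\ell_x>\tau>0$,
\[
\eopt\sim\frac1{L\Gamma}\sim\frac{\ell_x^2}{c_r\ell_uL}\,K^{-\ell_x/(2\tau)}\qquad\text{as }K\to\infty .
\]
\end{theorem}

In particular, the leading term does not depend on $\ell$. It is attained by plants whose steady state does not move at all.

\begin{proof}
The proof of Theorem~\ref{thm:main}(1) used only $\eps L\Gamma\le1$, and the case of equality is Theorem~\ref{thm:main}(2). As $K\to\infty$, we have $\alpha/\beta\to(r+1)/(r-1)$, so the second term in~\eqref{eq:Gamma} is $O(\ln K)$. By Lemma~\ref{lem:Lambda}, $\Lambda\sim c_rK^{r/2}$, and hence $\Gamma\sim\ell_u\Lambda/\ell_x^2$. It remains to produce a periodic orbit at a gain $\eps\sim\ell_x^2/(\ell_uL\Lambda)$. We do so with $h\equiv0$, which is admissible for every $\ell$. Throughout, $K$ is large.

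Set $\eta:=(\ln K)^{-2}$, $K':=(1-\eta)K$, $\ell_x':=(1-2\eta)\ell_x$, and $\Lambda':=\Lambda(K',\ell_x'/\tau)$. Since $K^\eta\to1$, Lemma~\ref{lem:Lambda} gives $\Lambda'\sim\Lambda$. Apply Lemma~\ref{lem:bottle} with $n=2$, the constants $K',\ell_x',\tau$, and $\delta'=(1+\eta)\ell_x'/\Lambda'$. We obtain $F$ and $\delta\sim\ell_x/\Lambda$. Define
\[
\omega:=\eta\ell_x,\qquad\theta:=\delta/\omega,\qquad F_\omega(y):=F(y)+i\omega y .
\]
Then $\theta=o(\eta)$ and $F_\omega$ is $(1-\eta)\ell_x$-Lipschitz. The modulus $|y|$ evolves in the same way under $F_\omega$ as under $F$.

Let $S:\bbC\to\bbC$ be smooth and $1$-Lipschitz, with $S(y)=y$ for $|y|\le\theta\Lambda'$ and $|S|\le2\theta\Lambda'$. A mollified projection onto a disc has these properties. Let $\chi:\bbC\to[0,1]$ be smooth and $(5/\Lambda')$-Lipschitz, with $\chi(0)=0$ and $\chi(x)=1$ for $|x|\ge\Lambda'/4$. With $\lambda:=\ell_u/\ell_x$, define
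\[
f(x,u):=F_\omega\big(x-\chi(x)S(\lambda u)\big).
\]
The map $x\mapsto\chi(x)S(\lambda u)$ is $10\theta$-Lipschitz and vanishes at $0$. Hence $f(0,u)=0$. Moreover, $f$ has Lipschitz constants $(1-\eta)(1+10\theta)\ell_x\le\ell_x$ in $x$ and $\lambda\ell_x=\ell_u$ in $u$.

To check~\eqref{eq:decay}, fix $u$. In the disc $|x|\le\Lambda'/4$, the argument of $F_\omega$ has modulus at most $\Lambda'/2$. Lemma~\ref{lem:bottle}(1) then gives
\[
\tfrac{d}{dt}|x|\le(-\ell_x'+10\theta\ell_x)|x|\le-\tau|x| ,
\]
so the disc is forward invariant. Until a trajectory enters the disc, $y=x-S(\lambda u)$ solves $\dot y=F_\omega(y)$ and satisfies $|y-x|\le10\theta|x|$. During this time,
\[
|x(t)|\le\frac{1+10\theta}{1-10\theta}K'e^{-\tau t}|x(0)|\le Ke^{-\tau t}|x(0)| .
\]
The two estimates together give~\eqref{eq:decay}.

Finally, let $y=\Lambda'e^{i\omega t}$, $x=(1+i\theta)y$, and $u=i\theta y/\lambda$. Then $\chi(x)=1$ and $S(\lambda u)=\lambda u$, so $f(x,u)=(i\omega-\delta)y=\dot x$. Take the cost~\eqref{eq:quad}, in which now $z=x$, with
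\[
\eps=\frac\delta{\lambda L},\qquad\mu=\frac\delta\eps,\qquad M=L\,\frac{1-i\theta}{1+i\theta}.
\]
Then $\|M\|=L$ and $-\eps(\mu u+Mx)=-\delta y/\lambda=\dot u$. This is a periodic orbit of~\eqref{eq:loop}, and $\eps\sim\ell_x^2/(\ell_uL\Lambda)$.
\end{proof}

\begin{remark}
As $K\downarrow1$, we have $\Lambda\to r$ and $(\beta\ln\alpha+\alpha\ln\beta)/(\alpha-\beta)\to r$. Hence $\Gamma\to\ell/\tau$. For a plant without overshoot, every $\eps$ with $\eps\ell L<\tau$ is therefore admissible, whatever the values of $\ell_x$ and $\ell_u$.
\end{remark}

\subsection{Example: Pure Integral Control}

The cost~\eqref{eq:quad} couples $x$ and $u$, but this coupling is not what makes $\eps^\star$ small. Let $\ell_u=\ell\ell_x$ and take the plant $\dot x=F_\omega(x-\ell u)$, with $F_\omega$, $\delta$, and $\theta$ as in the last proof. It satisfies Assumption~\ref{ass:plant}. For $\Phi=\frac{L}{2\ell}|x|^2$, the gradient controller is the integrator $\dot u=-\eps Lx$. Put $\Omega:=\omega(1+\theta^2)$ and
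\[
x=\frac{\Lambda'e^{i\Omega t}}{1-i\theta},\qquad \ell u=i\theta x .
\]
Then $|x-\ell u|=\Lambda'$ and $F_\omega(x-\ell u)=(i\omega-\delta)(1-i\theta)x=\dot x$. Also $\ell\dot u=-\delta(1+\theta^2)x$. The loop thus oscillates at the gain $\delta(1+\theta^2)/(\ell L)$, which is asymptotic to $\eps^\star$ as $K\to\infty$.

\section{Conclusion}\label{sec:concl}

We have found the exact worst-case timescale separation for gradient and momentum controllers acting on exponentially stable Lipschitz plants. When the plant has overshoot, the admissible gain decays exponentially in $\ell_x/\tau$, at the rate $\frac12\ln K$. Strong convexity of the cost does not by itself remove this decay. A larger gain can be certified only from further information, such as the lag gain of the particular plant.

Two questions remain. We do not know $\eopt$ at finite $K$ when $\ell_u\ne\ell\ell_x$. We also do not know the exact threshold of a given plant in general; Appendix~\ref{app:lti} determines it up to an absolute constant in the linear case.

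\appendices

\section{Technical Results}\label{app:tech}

\begin{lemma}\label{lem:Lambda}
For $K,r>1$, equation~\eqref{eq:Lambda} has a unique solution $\Lambda>r$. It satisfies $1<\beta<\alpha$, the bounds~\eqref{eq:size}, and
\begin{equation}\label{eq:ident}
K=\frac\beta\alpha(\alpha\beta)^{1/r},\qquad\frac{2\alpha\beta-\alpha-\beta}{\alpha-\beta}=\Lambda .
\end{equation}
As $K\to\infty$, we have $\Lambda\sim c_rK^{r/2}$, uniformly for $r$ in compact subsets of $(1,\infty)$.
\end{lemma}

\begin{proof}
The function $(r+1)\ln(s+1)-(r-1)\ln(s-1)$ has derivative $2(s-r)/(s^2-1)$, so it increases strictly to infinity on $[r,\infty)$. This gives existence and uniqueness, and $\Lambda>r$ gives $1<\beta<\alpha$. The first identity restates $\beta^{r+1}=K^r\alpha^{r-1}$. The second follows from
\[
\alpha-\beta=\frac{2(\Lambda-r)}{r^2-1},\qquad2\alpha\beta-\alpha-\beta=\frac{2\Lambda(\Lambda-r)}{r^2-1}.
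\]
Since $\beta^2=K^r(\alpha/\beta)^{r-1}\ge K^r$, we have $\Lambda\ge r\beta\ge rK^{r/2}$. Equation~\eqref{eq:Lambda} can also be written as
\[
\Lambda+1=c_rK^{r/2}\Big(\frac{\Lambda-1}{\Lambda+1}\Big)^{(r-1)/2}.
\]
This gives the asymptotic formula and $\Lambda\le c_rK^{r/2}$. By concavity, $\ln c_r=\frac12\int_{r-1}^{r+1}(1+\ln s)\,ds\le1+\ln r$.
\end{proof}

\section{Proof of Proposition~\ref{prop:lag}}\label{app:lag}

Set $a:=\ell_x^{-1}\ln\alpha$, $b:=\ell_x^{-1}\ln\beta$, and $T:=a+b$. Then $a,b>0$, and by~\eqref{eq:ident},
\[
q:=Ke^{-\tau T}=\beta/\alpha<1 .
\]

\subsubsection*{One Window}
Consider a solution on $[t-T,t]$ with a continuous, piecewise $C^1$ input, and put $t_0:=t-b$. Let $\bar x$ solve the frozen equation
\[
\dot{\bar x}=f(\bar x,u(t_0)),\qquad\bar x(t_0)=x(t_0).
\]
It exists on all of $\R$ because $f$ is globally Lipschitz. Write $\bar z:=\bar x-h(u(t_0))$ and $d(s):=\|u(t_0+s)-u(t_0)\|$. At time $t_0+s$,
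\[
\|\dot x-\dot{\bar x}\|\le\ell_x\|x-\bar x\|+\ell_ud(s).
\]
Apply Gronwall's inequality forward and backward from $t_0$, and use that $h$ is $\ell$-Lipschitz. This gives $\|z(t)-\bar z(t)\|\le E_+$ and $\|z(t-T)-\bar z(t-T)\|\le E_-$, where
\begin{align*}
E_+&:=\ell\,d(b)+\ell_u\int_0^be^{\ell_x(b-s)}d(s)\,ds,\\
E_-&:=\ell\,d(-a)+\ell_u\int_0^ae^{\ell_x(a-s)}d(-s)\,ds .
\end{align*}
The decay estimate~\eqref{eq:decay} applies to $\bar x$ over the whole window, so $\|\bar z(t)\|\le q\|\bar z(t-T)\|$. Therefore
\begin{equation}\label{eq:window}
\|z(t)\|\le q\|z(t-T)\|+qE_-+E_+ .
\end{equation}
Now bound each chord by the arc length, $d(s)\le\big|\int_{t_0}^{t_0+s}v\big|$, and exchange the order of integration. With $k(s):=\ell+\frac{\ell_u}{\ell_x}(e^{\ell_xs}-1)$, we obtain
\begin{equation}\label{eq:arc}
qE_-+E_+\le\int_0^T\kappa_0(s)v(t-s)\,ds,
\end{equation}
where $\kappa_0(s):=k(s)$ on $[0,b)$ and $\kappa_0(s):=q\,k(T-s)$ on $[b,T)$.

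\subsubsection*{The Kernel}
Define $\kappa(jT+s):=q^j\kappa_0(s)$ for $s\in[0,T)$ and integers $j\ge0$. This function is positive almost everywhere. Since
\[
\int_0^sk=\frac{\ell_u}{\ell_x^2}(e^{\ell_xs}-1)+\Big(\ell-\frac{\ell_u}{\ell_x}\Big)s,
\]
its integral is
\[
\frac{\ell_u}{\ell_x^2}\cdot\frac{q(\alpha-1)+\beta-1}{1-q}+\Big(\ell-\frac{\ell_u}{\ell_x}\Big)\frac{qa+b}{1-q}.
\]
By $q=\beta/\alpha$ and~\eqref{eq:ident}, this equals $\Gamma$.

\subsubsection*{Iteration}
Extend a given solution to $[-T,0]$ with the constant input $u(0)$. On this interval $v=0$, and $\|z\|\le e^{\ell_xT}\|z(0)\|$ because $\|f(x,u)\|\le\ell_x\|z\|$. For $t\ge0$, apply~\eqref{eq:window} and~\eqref{eq:arc} on $\lfloor t/T\rfloor+1$ consecutive windows. We get
\[
\|z(t)\|\le q^{t/T}e^{\ell_xT}\|z(0)\|+\int_0^t\kappa(s)v(t-s)\,ds,
\]
which is~\eqref{eq:conv}. On each of these windows we also have $d\le2\sup_{0\le s\le t}\|u(s)-u(0)\|$. Using this bound in place of~\eqref{eq:arc} and summing the geometric series gives~\eqref{eq:bibs}.

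\subsubsection*{The Case of Equality}
Suppose that $v\equiv v_*>0$ and $\|z\|\equiv\Gamma v_*$ on $\R$. By~\eqref{eq:window}, $qE_-+E_+\ge(1-q)\Gamma v_*$, and this is the right side of~\eqref{eq:arc}. Hence~\eqref{eq:arc} is an equality on every window. Since $\ell_u>0$ and $d$ is continuous, it follows that
\[
\|u(t_0+s)-u(t_0)\|=sv_*\qquad\text{for all }t_0\in\R,\ s\in[0,b].
\]
A curve of constant speed whose chord equals its length is affine. Thus $u$ is affine on every interval of length $b$, and therefore on $\R$. Its velocity is nonzero, so it is unbounded.\hfill$\square$

\section{LTI Systems}\label{app:lti}

Let $f(x,u)=Ax+Bu$, with $A$ Hurwitz and $B\ne0$. Then $h(u)=Hu$ with $H=-A^{-1}B$, and $\dot z=Az-H\dot u$. Put
\[
G(s):=(sI-A)^{-1}H,\qquad\|G\|_\infty:=\sup_{\omega>0}\|G(i\omega)\| .
\]
Define $\eps_f$ like $\eopt$, but with this plant held fixed.

\begin{theorem}\label{thm:lti}
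For every such plant,
\[
1\le\eps_fL\|G\|_\infty\le9\pi/2 .
\]
If the plant consists of two decoupled copies of one LTI system, then $\eps_fL\|G\|_\infty=1$.
\end{theorem}

\begin{proof}
Plancherel's theorem gives $\Gamma_f\le\|G\|_\infty$, so the lower bound follows from Theorem~\ref{thm:main}(1).

For the upper bound, let $\eps L\|G(i\omega)\|>9\pi/2$ for some $\omega>0$. The real or the imaginary part of $G(i\omega)$ has norm at least $\|G(i\omega)\|/2$. Hence there are real unit vectors $e_x,e_u$ with $|e_x^TG(i\omega)e_u|\ge\|G(i\omega)\|/2$. Let $u=s(t)e_u$, where $s(0)=0$ and $\dot s=1+\frac12\cos\omega t$, and let $z$ be the periodic lag produced by this input. The signal $y:=e_x^Tz$ is a constant plus a sinusoid of amplitude at least $\|G(i\omega)\|/4$. Pairing $t$ with $t+\pi/\omega$ shows that the mean of $|y|$ is at least $2/\pi$ times that amplitude. So $|y|\dot s$ has mean at least $\|G(i\omega)\|/(4\pi)$, while $\dot s^2$ has mean $9/8$.

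The map $t\mapsto s(t)$ is a diffeomorphism of $\R$. For $\eta>0$ we may therefore define smooth functions $m$ on $\R$ and $\psi$ on $[0,\infty)$ by
\[
m'(s(t))=\frac{-Ly(t)}{\sqrt{y(t)^2+\eta}},\quad\psi'(s(t))=-\frac{\dot s(t)}\eps-m'(s(t))y(t).
\]
The derivative of $\psi(s(t))$ is periodic. As $\eta\to0$, its mean tends to that of $L|y|\dot s-\dot s^2/\eps$, which is positive. Fix $\eta$ small enough that $\psi(s)\to\infty$ as $s\to\infty$. Extend $\psi$ smoothly so that it also tends to $\infty$ as $s\to-\infty$. The cost
\[
\Phi=\psi(e_u^Tu)+\tfrac12\|u-e_ue_u^Tu\|^2+m(e_u^Tu)\,e_x^Tz
\]
satisfies Assumption~\ref{ass:cost}, because $|m'|\le L$. Along the chosen trajectory, $g=(\psi'(s)+m'(s)y)e_u=-\dot u/\eps$ for $t\ge0$. The trajectory thus solves~\eqref{eq:loop} with $Q=\eps I$, and its lag does not tend to zero.

Two copies of a real system form the same system with complex states and inputs, and $\|G\|_\infty$ is unchanged. Let $\eps L\|G(i\omega)\|>1$. Choose a complex unit vector $\nu$ such that $z_1:=G(i\omega)\nu$ has norm $\|G(i\omega)\|$. Take the cost~\eqref{eq:quad} with
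\[
M=\Big(1-\frac{i\eps\mu}\omega\Big)\frac{\nu z_1^*}{\eps\|z_1\|^2},
\]
where $\mu>0$ is small enough that $\|M\|\le L$. Then $u=\nu e^{i\omega t}/(i\omega)$ and $z=-z_1e^{i\omega t}$ form a periodic solution of~\eqref{eq:loop} with $Q=\eps I$.
\end{proof}

\begin{remark}
The bound $\gamma/(\zeta L)$ has no such guarantee, even with the best Lyapunov function. Let $A=\left[\begin{smallmatrix}-1&N\\0&-1\end{smallmatrix}\right]$ and $H=(0,1)^T$, so that $\|G\|_\infty=\sqrt{N^2+1}$. Any $W$ satisfying~\eqref{eq:W} has $W(H,1)=0$, and hence $W(H,0)\le\zeta\int_0^1(1-u)\,du=\zeta/2$. On the other hand,
\[
W(H,0)\ge\gamma\int_0^\infty\|e^{At}H\|^2dt=\gamma\Big(\frac{N^2}4+\frac12\Big).
\]
Thus $\zeta/\gamma\ge N^2/2+1$, and $\gamma/(\zeta L)$ falls short of $\eps_f$ by a factor of at least $N/2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{HBHD}
A.~Hauswirth, S.~Bolognani, G.~Hug, and F.~D\"orfler, ``Timescale separation in autonomous optimization,'' \emph{IEEE Trans. Autom. Control}, vol.~66, no.~2, 2021. arXiv:1905.06291.

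\bibitem{Menta}
S.~Menta, A.~Hauswirth, S.~Bolognani, G.~Hug, and F.~D\"orfler, ``Stability of dynamic feedback optimization with applications to power systems,'' arXiv:1810.06079, 2018.

\bibitem{Survey}
A.~Hauswirth, Z.~He, S.~Bolognani, G.~Hug, and F.~D\"orfler, ``Optimization algorithms as robust feedback controllers,'' \emph{Annu. Rev. Control}, vol.~57, 2024. arXiv:2103.11329.

\bibitem{Colombino}
M.~Colombino, E.~Dall'Anese, and A.~Bernstein, ``Online optimization as a feedback controller: Stability and tracking,'' \emph{IEEE Trans. Control Netw. Syst.}, vol.~7, no.~1, 2020.

\bibitem{SimpsonPorco}
J.~W. Simpson-Porco, ``Analysis and synthesis of low-gain integral controllers for nonlinear systems,'' \emph{IEEE Trans. Autom. Control}, vol.~66, no.~9, 2021.

\bibitem{Cothren}
L.~Cothren, F.~Bullo, and E.~Dall'Anese, ``Online feedback optimization and singular perturbation via contraction theory,'' arXiv:2310.07966, 2023.

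\bibitem{Carnevale}
G.~Carnevale, N.~Bastianello, L.~Schenato, G.~Notarstefano, and R.~Carli, ``Timescale separation through the lens of operator theory,'' arXiv:2608.02443, 2026.

\bibitem{BD1}
M.~Bianchi and F.~D\"orfler, ``A stability condition for online feedback optimization without timescale separation,'' arXiv:2412.10964, 2024.

\bibitem{BD2}
M.~Bianchi and F.~D\"orfler, ``Online feedback optimization for monotone systems without timescale separation,'' arXiv:2506.16564, 2025.

\bibitem{Izobov}
N.~A. Izobov, ``Cases of sharpening and the attainability of an estimate of the highest exponent in the method of freezing,'' \emph{Differ. Uravn.}, vol.~7, no.~7, pp.~1179--1191, 1971.

\bibitem{Vinograd}
R.~E. Vinograd, ``An improved estimate in the method of freezing,'' \emph{Proc. Amer. Math. Soc.}, vol.~89, pp.~125--129, 1983.

\bibitem{Khalil}
H.~K. Khalil, \emph{Nonlinear Systems}, 3rd~ed. Prentice Hall, 2002.

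\bibitem{TMN}
A.~R. Teel, L.~Moreau, and D.~Ne\v{s}i\'c, ``A unified framework for input-to-state stability in systems with two time scales,'' \emph{IEEE Trans. Autom. Control}, vol.~48, no.~9, 2003.

\bibitem{Zames}
G.~Zames, ``On the input-output stability of time-varying nonlinear feedback systems, Part one,'' \emph{IEEE Trans. Autom. Control}, vol.~11, no.~2, pp.~228--238, 1966.

\bibitem{HP}
D.~Hinrichsen and A.~J. Pritchard, ``Stability radius for structured perturbations and the algebraic Riccati equation,'' \emph{Syst. Control Lett.}, vol.~8, no.~2, 1986.

\end{thebibliography}

\end{document}
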